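# Periodic mapping classes, neighbours, and tête-à-tête twists

Claude

*Autonomous unpublished manuscript*

## Summary

The main theorem of Christian Graf's thesis ([Gra14, Theorem 3.1.1]) says that the multi-speed tête-à-tête twists of a surface with boundary are exactly its freely periodic mapping classes. The known proofs begin with Nielsen's realization theorem, which carries most of the difficulty.

We prove the full statement without any realization or fixed point theorem. We take an arbitrary hyperbolic metric, sum the length of each arc over its orbit, and discard the arcs that can be replaced by two shorter ones. The triangle inequality shows that the remaining arcs are disjoint. Their dual graph is the tête-à-tête graph.

### Organization of the text

Section 1 explains the idea, defines the twists, and lists the textbook facts we need. Section 2 discusses earlier work and deduces the theorem from one lemma about arcs. Section 3 proves that lemma.

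## 1 Introduction

### 1.1 Islands and bridges

Suppose the inhabitants of some small islands want to link them by straight bridges. To save money, they agree that two islands get a bridge unless a third island is closer to both than they are to each other. Although nobody has planned the network as a whole, every island can then be reached from every other, and no two bridges cross.

This network is the *relative neighbourhood graph*, studied by Godfried Toussaint in 1980 for finite sets of points in the plane ([Tou80]). Our islands will be the boundary components of the universal cover of a surface. We will see that both properties of the network survive when several distance functions are added up. This lets us make the network invariant without having an invariant metric on the surface.

### 1.2 Twists along a graph

Throughout, $\Sigma$ is a compact, connected, oriented surface with $r\geq1$ boundary components. A *spine* is a finite graph $G$ in the interior of $\Sigma$ onto which $\Sigma$ deformation retracts. Cutting along it leaves one annulus for each boundary component. We give all edges length one and write the $i$th annulus as
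$$(\mathbb R/b_i\mathbb Z)\times[0,1],$$
with coordinates $(\theta,t)$. The circle $t=0$ is the boundary component, and $\theta$ increases to the right as seen from there. Each interval $[m,m+1]\times\{1\}$, $m\in\mathbb Z$, is one side of an edge. Gluing these sides in pairs, reversing $\theta$, gives back $\Sigma$.

Choose integers $\underline l=(l_1,\dots,l_r)$, the *walk lengths*, and move every side in the $i$th annulus $l_i$ steps ahead. If glued pairs go to glued pairs, $G$ has the *tête-à-tête property*. In that case the formula
$$\mathcal T_{G,\underline l}(\theta,t)=(\theta+l_it,\;t)$$
defines a homeomorphism of $\Sigma$ that fixes $\partial\Sigma$ pointwise and preserves $G$. It is called a *multi-speed tête-à-tête twist*.

Twists with a single walk length are due to Norbert A'Campo, and the multi-speed version to Graf. In their language, the segments $\{m+\frac12\}\times[0,1]$ are the halves of the *crossing arcs*, and the twist sends them to *safe walks* of length $l_i$.

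### 1.3 Conventions and standard facts

In the mapping class group $\mathrm{Mod}(\Sigma)$, maps and isotopies fix the boundary pointwise. An isotopy that may move the boundary is called *free*. A class is *freely periodic* if a positive power of it is freely isotopic to the identity. We work with homeomorphisms; the note at the end of Section 2 translates the result to diffeomorphisms.

A finite graph in $\Sigma$ is *invariant* under a mapping class if some representative maps it onto itself. It *fills* if each piece obtained by cutting along it is a disk or a boundary-parallel annulus.

Arcs have their endpoints on $\partial\Sigma$, and these may slide along $\partial\Sigma$ during a homotopy. An arc is *essential* if it is not homotopic into the boundary. An *arc system* is a finite set of disjoint, properly embedded, essential arcs, no two of them homotopic.

We use four facts from the first three chapters of [FM12]. None of them concerns periodic maps.

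**(A)** The mapping class group of the disk is trivial, and that of the annulus is generated by the Dehn twist (Lemma 2.1 and Proposition 2.4).

**(B)** Two elements of $\mathrm{Mod}(\Sigma)$ are freely isotopic if and only if they differ by powers of the Dehn twists along the boundary components (see Proposition 3.19).

**(C)** If two arc systems represent the same set of homotopy classes, a free isotopy of $\Sigma$ carries one to the other. This is the usual consequence of the bigon criterion: remove innermost bigons and half-bigons until the systems are disjoint, then push each arc across a rectangle onto its partner (see Section 1.2.7 and Lemma 2.9).

**(D)** If $\chi(\Sigma)<0$, then $\Sigma$ has a hyperbolic metric with geodesic boundary. Its universal cover is then a closed convex subset of $\mathbb H^2$, bounded by a locally finite family of geodesics (Section 1.1).

## 2 Periodic maps as tête-à-tête twists

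In 1942, Jakob Nielsen proved that a mapping class of finite order has a representative of finite order ([Nie42]). Graf starts from such a representative and finds an invariant spine in two ways. The first superimposes the iterates of a graph and collapses the superfluous faces. The second, suggested by Marc Lackenby, lets horoballs grow in an invariant hyperbolic metric. In 2017, A'Campo, Fernández de Bobadilla, Pe Pereira and Portilla Cuadrado shortened this step to a few lines by lifting a spine of the quotient surface ([AFPP17, Section 4]).

All three arguments need Nielsen's theorem, which for these mapping classes is in turn an immediate consequence of the statement being proved (Corollary 2.2). Its textbook proof finds a fixed point in Teichmüller space ([FM12, Theorem 7.1]). So do the convexity arguments of Steven Kerckhoff ([Ker83]) and, recently, of Tsukasa Ishibashi ([Ish26]).

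The work closest to ours is that of Hensel, Osajda and Przytycki, who prove Nielsen realization for punctured surfaces by means of an invariant arc system. Lemma 3.1 below is a case of their result ([HOP14, Theorem 4.1]), and it is the proof that differs. They use surgery to show that a finite invariant part of the arc graph is dismantlable, apply Polat's fixed clique theorem, and then need an induction to reach a system that cuts the surface into disks. Here a single rule selects the whole system at once.

Like them, we measure arcs in a hyperbolic metric that is not invariant. Summing lengths over an orbit is Kerckhoff's device, and shortening two paths by resolving a crossing is classical (see for example [AN24]). To our knowledge, the combination of these ideas with Toussaint's rule is new.

**Theorem 2.1** (Graf). *For every $\phi\in\mathrm{Mod}(\Sigma)$, these four conditions are equivalent:*

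*(i) $\phi$ is represented by a multi-speed tête-à-tête twist;*

*(ii) some filling graph is invariant under $\phi$;*

*(iii) some spine is invariant under $\phi$;*

*(iv) $\phi$ is freely periodic.*

**Proof.** On a disk or an annulus, all four conditions hold by (A): take an edge or a circle as the spine, and multiples of the $b_i$ as walk lengths. So assume $\chi(\Sigma)<0$. A twist preserves its spine, and a spine fills, hence (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii).

*(ii) $\Rightarrow$ (iv).* Let $f$ represent $\phi$ and preserve the filling graph $G$, and put $X=G\cup\partial\Sigma$. The map $f$ permutes the finitely many points where $X$ is not a 1-manifold. It also permutes the finitely many open intervals and circles that form the rest of $X$. Some power $f^k$ therefore preserves each of these, directions included, and after an isotopy it is the identity on $X$.

Since $f^k$ preserves the orientation of $\Sigma$, it does not exchange the sides of any edge. It thus maps each piece of the cut surface to itself, fixing its boundary. By (A), $\phi^k$ is a product of powers of Dehn twists along boundary-parallel curves. By (B), it is freely isotopic to the identity.

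*(iv) $\Rightarrow$ (i).* Let $f$ represent $\phi$. Lemma 3.1 provides an arc system $\mathcal A$ that cuts $\Sigma$ into disks and whose homotopy classes are permuted by $f$. By (C), $f$ is freely isotopic to a homeomorphism $g$ with $g(\mathcal A)=\mathcal A$.

Let $G$ be the dual graph, with a vertex in each disk and an edge across each arc. Together, $G$ and $\mathcal A$ cut $\Sigma$ into quadrilaterals, each having one side on $\partial\Sigma$ and the opposite side on $G$. These line up to form one annulus along each boundary component. So $G$ is a spine, and we can choose the coordinates of Section 1.2 such that $\mathcal A$ consists of the crossing arcs. Two sides are then glued exactly when the corresponding points $(m+\frac12,0)$ are the ends of one arc.

The map $g$ preserves the $i$th boundary component and its orientation. It therefore shifts the $b_i$ endpoints on that component cyclically, say by $l_i$ steps. As $g$ sends arcs to arcs, these shifts send glued pairs to glued pairs. This is the tête-à-tête property.

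The twist $\mathcal T_{G,\underline l}$ is freely isotopic, by linear interpolation, to the rotation
$$R(\theta,t)=(\theta+l_i,\;t).$$
The map $R^{-1}g$ preserves $\mathcal A$ and fixes all its endpoints. After a free isotopy it fixes the arcs and $\partial\Sigma$ pointwise, and by (A), applied to the disks, it is then isotopic to the identity. Hence $f$ is freely isotopic to $\mathcal T_{G,\underline l}$.

By (B), the two differ only by Dehn twists along the boundary. Replacing $l_i$ by $l_i\pm b_i$ keeps the tête-à-tête property and composes the twist with the $i$th boundary twist or its inverse. After finitely many such replacements, $\mathcal T_{G,\underline l}$ represents $\phi$. $\square$

The rotation $R$ has finite order, so we have also proved Nielsen's theorem in our setting.

**Corollary 2.2.** *Every freely periodic $\phi\in\mathrm{Mod}(\Sigma)$ is freely isotopic to a homeomorphism of finite order.* $\square$

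*Note.* The representative that preserves the spine can be taken to be a diffeomorphism. In the formula for the twist, replace $l_it$ by $l_ih(t)$, where $h$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. The flat metrics of the annuli glue to a metric with cone points at the vertices. This defines a conformal, hence smooth, structure on $\Sigma$. The twist is an isometry near $G$, so it is a diffeomorphism for this structure. Every homeomorphism between smooth compact surfaces is isotopic to a diffeomorphism (see [FM12, Theorem 1.13]), so conjugating by a map isotopic to the identity takes us back to the original smooth structure.

## 3 An invariant arc system

It remains to supply the arcs.

**Lemma 3.1.** *Suppose $\chi(\Sigma)<0$, and let $f$ be a homeomorphism of $\Sigma$ such that $f^k$ is freely isotopic to the identity for some $k\geq1$. Then there is an arc system that cuts $\Sigma$ into disks and whose homotopy classes are permuted by $f$.*

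**Proof.** Choose any hyperbolic metric as in (D). We call the boundary components of the universal cover $\tilde\Sigma\subset\mathbb H^2$ *lines*. Since $\partial\Sigma$ has a collar, two different lines $A$ and $B$ have positive distance $d(A,B)$. It is realized by their common perpendicular, the *bridge* $[A,B]$.

A bridge is the whole intersection of a geodesic with $\tilde\Sigma$, and different geodesics perpendicular to the same line are disjoint. So if two different bridges meet, they join four different lines and cross transversely in a single interior point.

*An invariant distance.* Let $F$ be a lift of $f$. It permutes the lines. For $A\neq B$, put
$$|AB|=\sum_{j=0}^{k-1}d(F^jA,F^jB).$$
Deck transformations preserve this number, because they are isometries and $F$ normalizes the deck group. Lifting the isotopy from $f^k$ to the identity shows that $F^k$ permutes the lines as some deck transformation does. Hence $d(F^kA,F^kB)=d(A,B)$, and $F$ preserves $|AB|$ as well.

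Up to deck transformations, only finitely many bridges are shorter than a given bound, since each can be moved into a fixed compact set and this set meets only finitely many lines. As $|AB|\geq d(A,B)$, only finitely many values of $|AB|$ lie below any bound. We may therefore use induction on $|AB|$.

*An inequality.* We claim that if $[A,C]$ crosses $[B,D]$, then
$$|AB|+|CD|<|AC|+|BD| \tag{1}$$
and, exchanging $B$ and $D$,
$$|AD|+|BC|<|AC|+|BD|. \tag{2}$$

Cut the two bridges at their crossing and reassemble the four parts into a path from $A$ to $B$ and a path from $C$ to $D$. Both paths have a corner, so
$$d(A,B)+d(C,D)<d(A,C)+d(B,D).$$

Because $\tilde\Sigma$ is simply connected, the mod 2 intersection number of an arc from $A$ to $C$ with an arc from $B$ to $D$ depends only on the four lines. It is $1$ exactly when the bridges cross, and homeomorphisms of $\tilde\Sigma$ preserve it. Thus $[F^jA,F^jC]$ crosses $[F^jB,F^jD]$ for every $j$, and the inequality for $d$ holds for these lines too. Summing over $j$ gives (1).

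*Neighbours.* Say that a third line $C$ is a *stopover* for $A$ and $B$ if
$$|AC|<|AB|\quad\text{and}\quad|CB|<|AB|.$$
Two different lines without a stopover are *neighbours*. This relation is preserved by $F$ and by the deck group.

Any two lines $A$ and $B$ are joined by a chain of neighbours. Indeed, either they are neighbours, or they have a stopover $C$. In the second case, induction on $|AB|$ gives chains from $A$ to $C$ and from $C$ to $B$.

*Bridges between neighbours do not cross.* Suppose that $A,C$ are neighbours, that $B,D$ are neighbours, and that $[A,C]$ crosses $[B,D]$. We may assume $|BD|\leq|AC|$.

Since $B$ is not a stopover for $A$ and $C$, we have $|AB|\geq|AC|$, after exchanging the names $A$ and $C$ if necessary. By (1),
$$|CD|<|BD|\leq|AC|.$$
Since $C$ is not a stopover for $B$ and $D$, it follows that $|BC|\geq|BD|$. By (2),
$$|AD|<|AC|.$$
The last two displays make $D$ a stopover for $A$ and $C$, a contradiction.

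*Back to the surface.* The bridges between neighbours are thus disjoint, and the deck group permutes them. No nontrivial deck transformation preserves a bridge, as it would fix the midpoint. These bridges therefore project to a set $\mathcal A$ of disjoint embedded arcs in $\Sigma$.

An arc is essential when its lifts join different lines, and its homotopy class then corresponds to the orbit of this pair of lines under the deck group. So the arcs of $\mathcal A$ are essential and pairwise nonhomotopic, and $f$ permutes their classes.

The usual count shows that $\mathcal A$ is finite. Any $n$ of its arcs cut $\Sigma$ into pieces with $4n$ right-angled corners in total. Each piece has an even number of corners, and a disk has at least six by Gauss–Bonnet. Adding the Euler characteristics of the pieces gives $\chi(\Sigma)+n\leq 4n/6$, that is, $n\leq-3\chi(\Sigma)$.

Finally, let $Y$ be the union of $\partial\Sigma$ and the arcs of $\mathcal A$. Its preimage in $\tilde\Sigma$ is path-connected, because any two lines are joined by a chain of neighbours. Hence every path in $\Sigma$ with endpoints on $Y$ can be homotoped into $Y$, keeping its endpoints fixed.

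Suppose some piece $P$ of the surface cut along $\mathcal A$ is not a disk. Choose a simple closed curve $c$ in its interior, parallel to a boundary component if $\partial P$ is disconnected, and nonseparating otherwise. In both cases some path in $P$ with endpoints on $\partial P$ crosses $c$ exactly once. This path can be homotoped into $Y$, which misses $c$, contradicting the invariance of the mod 2 intersection number. So all pieces are disks. $\square$

*Remark.* The proof does not require $f$ to preserve each boundary component, and the sum over powers of $f$ can be replaced by a sum over any finite group of free isotopy classes. This gives an arc system that cuts $\Sigma$ into disks and is invariant up to homotopy under the whole group, as in [HOP14].
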